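\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand\exend{\hfill$\blacksquare$}

\title{\bf Defective Taylor Varieties \\ without Fr\"oberg's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Conca, Naldi, Ottaviani and Sturmfels proved that, in a fixed number of variables, only finitely many Taylor varieties of order one more than the numerator degree are defective, provided Fr\"oberg's Conjecture is true. We give a short proof that needs neither this conjecture nor Hilbert series. A single syzygy forces an ideal of general forms to contain many multiples of one polynomial. The remaining monomials lie near the boundary of a simplex, and they are easy to cover.
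\end{abstract}

\section{Introduction}

Let $P$ and $Q=1+Q_1+Q_2$ be quadrics in three variables with constant term $1$. Subscripts denote homogeneous components. Expand
$$ P/Q \,\,=\,\, 1+T_1+T_2+T_3+\cdots. $$
By varying $P$ we can make $T_1$ and $T_2$ arbitrary. The next term is then forced:
\begin{equation}\label{eq:intro}
T_3 \,\,=\,\, -\,Q_1T_2-Q_2T_1 .
\end{equation}
The pair $(Q_1,Q_2)$ has nine coefficients, but adding a multiple of $(T_1,-T_2)$ to it leaves \eqref{eq:intro} unchanged. So the $18$ coefficients of $P$ and $Q$ yield only a $17$-dimensional family of cubics. This example is due to Conca, Naldi, Ottaviani and Sturmfels \cite[Proposition~4.1]{CNOS}, who introduced the following objects.

\begin{definition}
Let $P,Q\in\CC[x_1,\ldots,x_n]$ range over all polynomials with $\deg P\le d$, $\deg Q\le e$ and $P(0)=Q(0)=1$. The Taylor polynomials of order $m$ of the quotients $P/Q$ form a subset of $\PP^{\binom{n+m}{n}-1}$, whose closure is the {\em Taylor variety} $\mathcal{T}^n_{d,e,m}$. It is {\em defective} if its dimension is less than
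\begin{equation}\label{eq:expected}
\min\Bigl\{\,\tbinom{n+d}{n}+\tbinom{n+e}{n}-2\,,\ \tbinom{n+m}{n}-1\,\Bigr\}.
\end{equation}
\end{definition}

It is conjectured that each fixed $n$ admits only finitely many defective triples $(d,e,m)$; see \cite[Conjecture~5.5(3)]{CNOS}. The main theorem of that article \cite[Theorem~6.2]{CNOS} derives the case $m=d+1$ from Fr\"oberg's Conjecture \cite{Fr} on the Hilbert series of ideals of general forms. Its proof first converts the dimension into a value of a Hilbert function \cite[Theorems~5.1 and~6.1]{CNOS}. It then analyzes Fr\"oberg's truncated power series in five steps, following a suggestion of Krattenthaler. We prove the same conclusion directly, and with no hypothesis.

Fr\"oberg's Conjecture holds for $n=2$ by \cite{Fr} and for $n=3$ by Anick \cite{A}. A recent treatment of $n=4$ is reported in \cite[Section~1]{JLMO}. For arbitrary $n$, the results closest to ours concern low degrees. Hochster and Laksov \cite{HL} settled the case of linear syzygies. Their method was extended by Aubry \cite{Au} and by Boij, Dannetun and Lundqvist \cite{BDL}. A different approach is due to Nenashev \cite{Ne}, and it was adapted to mixed degrees by Blomenhofer and Casarotti \cite{BC}. The criteria in \cite{BDL} and \cite{BC} ask, roughly, that the space of forms of degree $m$ have dimension at least the square of the dimension of the space of multipliers. In our problem the decisive multipliers have degree of order $m^{(n-1)/n}$, so this fails for $n\ge3$ and $m$ large.

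The article is laid out as follows. Section~\ref{sec:dim} expresses the dimension as the rank of a multiplication map. This reduction is from \cite{CNOS}, and we reprove it by computing one differential. Section~\ref{sec:syz} contains the key step, Proposition~\ref{prop:boundary}: to exclude defectivity, it suffices to produce one ideal that contains certain {\em boundary monomials}. Here we use a classical perturbation argument for linear spaces of matrices, which goes back to Flanders \cite{Fl}. The idea of examining the coefficients of a syzygy is taken from \cite{HL}. In Section~\ref{sec:fin} we cover the boundary monomials and obtain the finiteness statement, Theorem~\ref{thm:main}.

We rely on only two facts from algebraic geometry. Over $\CC$, the dimension of the image of a polynomial map is the largest rank of its differential. The projection $\CC^a\times\PP^b\to\CC^a$ takes Zariski closed sets to Zariski closed sets.

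\section{Dimension}
\label{sec:dim}

From now on we fix $n\geq 2$ and set $m=d+1$. If $e=0$ then the Taylor variety is a linear space of dimension $\binom{n+d}{n}-1$. If $e\ge m$ then it fills the ambient space, since we may take $P=1$ and let $Q$ be the truncated reciprocal of any given polynomial with constant term $1$. Neither case is defective, so we assume $1\le e\le d$.

Write $R_i$ for the space of forms of degree $i$ in $x_1,\ldots,x_n$, and put
$$ A\,=\,R_1\oplus\cdots\oplus R_d \qquad\text{and}\qquad V\,=\,R_1\oplus\cdots\oplus R_e. $$
Each $T=T_1+\cdots+T_d\in A$ defines a linear map
$$ \mu_T\,:\,V\to R_m,\qquad q\,\mapsto\, q_1T_{m-1}+q_2T_{m-2}+\cdots+q_eT_{m-e}. $$
Its image is the degree $m$ part of the ideal $\langle T_{m-1},\ldots,T_{m-e}\rangle$. Note that $\mu_T$ depends linearly on $T$. Let $r$ be the largest rank of any $\mu_T$. It is attained on a dense open subset of $A$.

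\begin{proposition}\label{prop:dim}
The variety $\mathcal{T}^n_{d,e,m}$ has dimension $\dim A+r$. It is defective if and only if $\mu_T$ is neither injective nor surjective for general $T$.
\end{proposition}

\begin{proof}
We compute modulo terms of degree $>m$. Write $P/Q=1+T+T_m$ with $T\in A$. The differential of $(P,Q)\mapsto P/Q$ sends $(p,q)\in A\times V$ to
$$ \bigl(\,p-(1+T+T_m)\,q\,\bigr)/Q . $$
The unit $Q$ does not affect the rank. In the numerator, $p$ contributes everything in degrees $1,\ldots,d$, and the part of degree $m$ is $-\mu_T(q)$. So the differential has rank $\dim A+\rank\mu_T$. Every $T\in A$ occurs, already for $Q=1$, and the first claim follows. The second holds because \eqref{eq:expected} equals $\dim A+\min\{\dim V,\dim R_m\}$.
\end{proof}

Equivalently, the codimension of $\mathcal{T}^n_{d,e,m}$ is the Hilbert function in degree $m$ of the quotient by general forms of degrees $d,d-1,\ldots,d-e+1$. This is \cite[Theorem~6.1]{CNOS}.

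\begin{example}[$d=e=2,\,m=3$]\label{ex:223}
Here $\mu_T(q)=q_1T_2+q_2T_1$, as in \eqref{eq:intro}. General forms $T_1,T_2$ are coprime, so the kernel is spanned by $T_1-T_2$, and $r=\dim V-1$. For $n\ge3$ we have $\dim V\le\dim R_3$, so $\mathcal{T}^n_{2,2,3}$ is defective. For $n=3$ its dimension is $9+8=17$. \exend
\end{example}

\section{Syzygies}
\label{sec:syz}

We next show that one syzygy is enough to make the image of $\mu_T$ large.

\begin{lemma}\label{lem:syz}
If $\mu_T$ has rank $r$ and is not injective, then there is a nonzero form $g\in R_e$ such that $\,gR_{m-e}\subseteq\im\mu_T$.
\end{lemma}

\begin{proof}
Pick $q\neq0$ in the kernel, and pick $v_1,\ldots,v_r\in V$ whose images form a basis of $\im\mu_T$. Let $S\in A$. For $\varepsilon\ne0$ we have $\mu_S(q)=\mu_{T+\varepsilon S}(q/\varepsilon)$. Hence the $r+1$ vectors
$$ \mu_{T+\varepsilon S}(v_1),\ \ldots,\ \mu_{T+\varepsilon S}(v_r),\ \mu_S(q) $$
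lie in the image of a map of rank at most $r$, so they are linearly dependent. By continuity they are dependent for $\varepsilon=0$, which means that $\mu_S(q)\in\im\mu_T$. Now choose $i$ with $q_i\neq0$ and let $S$ run through $R_{m-i}$. We get $q_iR_{m-i}\subseteq\im\mu_T$, and we take $g=x_1^{e-i}q_i$.
\end{proof}

We know nothing about the form $g$, so we shall treat all $g$ at once. A monomial $x^\alpha$ of degree $m$ is a {\em boundary monomial} if $\alpha_j<e$ for some $j$. Each of the other monomials of degree $m$ is divisible by every monomial of degree $e$.

\begin{proposition}\label{prop:boundary}
If there exists $T^*\in A$ such that $\im\mu_{T^*}$ contains all boundary monomials, then $\mathcal{T}^n_{d,e,m}$ is not defective.
\end{proposition}

\begin{proof}
Consider the following condition on a pair $(T,[g])\in A\times\PP(R_e)$:
\begin{equation}\label{eq:fill}
\im\mu_T\,+\,gR_{m-e}\,\,=\,\,R_m .
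\end{equation}
It holds for $T=T^*$ and every $g\neq0$. Indeed, fix a term order. Each non-boundary monomial of degree $m$ is divisible by the leading monomial of $g$, so it is the leading monomial of an element of $gR_{m-e}$. Thus all monomials of degree $m$ are leading monomials of elements on the left side of \eqref{eq:fill}, and equality follows.

The pairs that violate \eqref{eq:fill} form a closed set, defined by minors. Its projection to $A$ is closed and misses $T^*$. Hence a general $T$ satisfies \eqref{eq:fill} for {\em all} $g\ne0$. If $\mu_T$ is not injective, we insert the form $g$ from Lemma~\ref{lem:syz}, and \eqref{eq:fill} says that $\mu_T$ is surjective. Now apply Proposition~\ref{prop:dim}.
\end{proof}

\section{Finiteness}
\label{sec:fin}

The exponent vectors of degree $m$ fill a simplex of dimension $n-1$. Its boundary has dimension $n-2$. This gap of one is the reason for our main result.

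\begin{theorem}\label{thm:main}
For each $n\geq 2$, there are only finitely many pairs $(d,e)$ such that the Taylor variety $\mathcal{T}^n_{d,e,d+1}$ is defective.
\end{theorem}

\begin{proof}
Suppose that $\mathcal{T}^n_{d,e,m}$ is defective, and set $t=m/e>1$. We claim that
\begin{equation}\label{eq:squeeze}
\Bigl(\frac{t-1}{n}\Bigr)^{n-1}\,\,<\,\,\,e\,\,\,<\,\,4n^3\,(2nt+1)^{n-2}.
\end{equation}
The outer terms have degrees $n-1$ and $n-2$ in $t$. So \eqref{eq:squeeze} bounds $t$ in terms of $n$. It then bounds $e$ and $m=te$, and the theorem follows.

\smallskip

{\em The lower bound.} The general map $\mu_T$ is not injective, so Lemma~\ref{lem:syz} gives $\dim R_{m-e}\le r<\dim V\le e\dim R_e$. Using $e+k\le ne$ for $k\le n-1$, we find
$$ e\,\,>\,\,\frac{\dim R_{m-e}}{\dim R_e}\,\,=\,\,\prod_{k=1}^{n-1}\frac{m-e+k}{e+k}\,\,\ge\,\,\Bigl(\frac{t-1}{n}\Bigr)^{n-1}. $$

{\em The upper bound.} Put $h=e/(2n)$, so that $m/h=2nt$. Sort the boundary monomials $x^\alpha$ into classes according to the vector
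$$ \beta\,\,=\,\,\bigl(\lfloor\alpha_1/h\rfloor,\ldots,\lfloor\alpha_n/h\rfloor\bigr). $$
Some $\beta_j$ is less than $2n$, and there are $2n^2$ choices for the pair $(j,\beta_j)$. The sum $|\beta|$ is one of the $n$ integers in $(2nt-n,\,2nt]$. It remains to specify $n-2$ further coordinates, each in $[0,2nt]$. Hence the number of classes is at most $N=2n^3(2nt+1)^{n-2}$. Moreover, the monomials in the class $\beta$ have the common factor $\prod_k x_k^{\lceil h\beta_k\rceil}$, whose degree is at least $h|\beta|>m-e/2$.

Assume that $e\ge 2N$. The interval $[e/2,e]$ contains more than $e/2$ integers, so we can give each class its own index $i$ in that interval. Let $T^*_{m-i}$ be a monomial of degree $m-i$ dividing the common factor of that class, and let all other components of $T^*$ be zero. Then $\im\mu_{T^*}$ contains every boundary monomial. This contradicts Proposition~\ref{prop:boundary}, so $e<2N$.
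\end{proof}

\begin{remark}
The proof is effective. The right inequality in \eqref{eq:squeeze} implies $e<(3n)^{n+1}t^{n-2}$. If $t\ge2$, the left one implies $(t/(3n))^{n-1}<e$. Hence $t<(3n)^{2n}$ in all cases, and every defective pair satisfies
$$ 1\,\le\, e\,\le\, d\,<\,te\,<\,(3n)^{n+1}t^{n-1}\,<\,(3n)^{2n^2}. $$
This bound is crude. Fr\"oberg's Conjecture predicts a much smaller one, along with the exact list of defective pairs \cite[Remark~6.3]{CNOS}. We do not recover those lists for $n\geq 3$.
\end{remark}

In two variables the boundary of the simplex consists of two points, and no counting is needed. This gives the case $n=2$ of \cite[Corollary~6.4]{CNOS}.

\begin{corollary}
No Taylor variety $\mathcal{T}^2_{d,e,d+1}$ is defective.
\end{corollary}

\begin{proof}
For $e=1$ the map $\mu_T$ is injective whenever $T_d\ne0$. For $2\le e\le d$, every boundary monomial is divisible by $x_1^{m-e}$ or by $x_2^{m-e+1}$. Apply Proposition~\ref{prop:boundary} with $T^*=x_1^{m-e}+x_2^{m-e+1}$.
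\end{proof}

To conclude, the case $m=d+1$ of \cite[Conjecture~5.5(3)]{CNOS} is independent of the fate of Fr\"oberg's Conjecture. Our argument makes no claim about $m\ge d+2$. There the ideal $\langle T_{m-1},\ldots,T_{m-e}\rangle$ is replaced by the Hankel module of \cite[Section~6]{CNOS}, and it would be interesting to find an analogue of Proposition~\ref{prop:boundary} for that module.

\begin{small}
\begin{thebibliography}{99}

\bibitem{A} D.~Anick: {\em Thin algebras of embedding dimension three}, J.~Algebra {\bf 100} (1986) 235--259.

\bibitem{Au} M.~Aubry: {\em S\'erie de Hilbert d'une alg\`ebre de polyn\^omes quotient}, J.~Algebra {\bf 176} (1995) 392--416.

\bibitem{BC} A.~Taveira Blomenhofer and A.~Casarotti: {\em On defectivity of joins, reducible secants and Fr\"oberg's conjecture}, {\tt arXiv:2509.10443}.

\bibitem{BDL} M.~Boij, E.~Dannetun and S.~Lundqvist: {\em Independence of generic forms and the Fr\"oberg conjecture}, {\tt arXiv:2605.03872}.

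\bibitem{CNOS} A.~Conca, S.~Naldi, G.~Ottaviani and B.~Sturmfels: {\em Taylor polynomials of rational functions}, {\tt arXiv:2304.00712}.

\bibitem{Fl} H.~Flanders: {\em On spaces of linear transformations with bounded rank}, J.~London Math.~Soc. {\bf 37} (1962) 10--16.

\bibitem{Fr} R.~Fr\"oberg: {\em An inequality for Hilbert series of graded algebras}, Math.~Scand. {\bf 56} (1985) 117--144.

\bibitem{HL} M.~Hochster and D.~Laksov: {\em The linear syzygies of generic forms}, Comm.~Algebra {\bf 15} (1987) 227--239.

\bibitem{JLMO} F.~Jonsson Kling, S.~Lundqvist, F.~Mohammadi and M.~Orth: {\em Gr\"obner bases of generic ideals via determinantal methods}, {\tt arXiv:2612.36742}.

\bibitem{Ne} G.~Nenashev: {\em A note on Fr\"oberg's conjecture for forms of equal degrees}, C.~R.~Math. Acad. Sci. Paris {\bf 355} (2017) 272--276.

\end{thebibliography}
\end{small}

\end{document}
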